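\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcut}{d_{\square}}
\newcommand{\dham}{d_{\mathrm{H}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\title{A variational proof of approximate FKG inequalities\\
for the phases of mean-field spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Mukherjee and Winstein states that increasing functions remain almost
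positively correlated when a ferromagnetic exponential random graph model (ERGM) or
generalized Curie--Weiss model is conditioned on one non-critical phase. Their argument
couples four Markov chains and rests on metastable mixing estimates.

We give a short proof which runs no Markov chain. It minimizes a penalized covariance over
increasing functions and applies the Efron--Stein inequality to the minimizer. Apart from
monotonicity, it needs only the large deviations estimates by which the phases are defined.
It also covers critical phases, and for $n$-vertex ERGMs it improves the error from
$e^{-cn}$ to the optimal order $e^{-cn^2}$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fortuin, Kasteleyn and Ginibre \cite{FKG} proved that if a probability measure $\nu$ on
$\{0,1\}^N$ obeys the lattice condition
\begin{equation}\label{eq:lattice}
  \nu(x\vee y)\,\nu(x\wedge y)\ge \nu(x)\,\nu(y),
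\end{equation}
then any two increasing functions have nonnegative covariance. Throughout, \emph{increasing}
means nondecreasing in each coordinate. At low temperature a ferromagnet may be a mixture of
several phases, and one would like the same conclusion inside each of them. But conditioning
on a phase destroys \eqref{eq:lattice}, because the maximum of two typical configurations is
too dense to belong to the phase.

Mukherjee and Winstein \cite{MW} took up this problem for generalized Curie--Weiss models
(GCWMs) and for exponential random graph models (ERGMs). Their main result is an FKG
inequality with an exponentially small error in each non-critical phase. From it they derive
central limit theorems at phase coexistence, which were asked for in \cite{BCM}, and it has
since been used in \cite{W26}. For ERGMs their argument draws on the study of Glauber dynamics
in \cite{BBS,BNN,W25}. The purpose of this article is to prove the inequality without any of
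that theory.

\subsection{Problem setup}\label{sec:setup}

We recall the two models. In each, the phases are indexed by the global maximizers of a
function $L$ on $[0,1]$. This function is analytic on $(0,1)$, and $L'$ tends to $+\infty$
at $0$ and to $-\infty$ at $1$, so the maximizers form a finite set $M\subset(0,1)$. Having
picked a point of $M$, we fix any $\eta>0$ smaller than its distance to the other points of
$M$. This allows every choice of $\eta$ made in \cite{MW}.

\subsubsection{Generalized Curie--Weiss models}

Fix $h(m)=\sum_{j=1}^K\beta_jm^j$ with $\beta_1\in\R$ and $\beta_2,\dots,\beta_K\ge0$. For
$x\in\{0,1\}^N$ put $m(x)=\frac1N\sum_i x(i)$, and let
\[
  \nu(x)=Z^{-1}e^{Nh(m(x))},\qquad L(m)=h(m)-m\log m-(1-m)\log(1-m),
\]
where $Z$ is the normalizing constant. The \emph{phase measure} at $m_*\in M$ is $\nu$
conditioned on $|m(x)-m_*|\le\eta$.

\subsubsection{Exponential random graph models}

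Let $N=\binom n2$ and view $x\in\{0,1\}^N$ as a graph on $[n]$, with edge indicators $x(v,w)$
and with $x(v,v)=0$. The homomorphism density of a simple graph $G$ with $e(G)$ edges is
\[
  t(G,x)=n^{-|V(G)|}\sum_{\psi:V(G)\to[n]}\ \prod_{\{v,w\}\in E(G)}x(\psi(v),\psi(w)).
\]
Fix simple graphs $G_0,\dots,G_K$, each with at least one edge, where $G_0$ is a single edge.
Fix also $\beta_0\in\R$ and $\beta_1,\dots,\beta_K\ge0$. Put
$\calH(x)=\sum_j\beta_jt(G_j,x)$ and $h(p)=\sum_j\beta_jp^{e(G_j)}$, and let
\[
  \nu(x)=Z^{-1}e^{n^2\calH(x)},\qquad
  L(p)=h(p)-\tfrac12\bigl(p\log p+(1-p)\log(1-p)\bigr).
\]
The cut distance from $x$ to the constant graphon $p$ is
\[
  \dcut(x,p)=\frac1{n^2}\max_{S,S'\subseteq[n]}
  \Bigl|\sum_{v\in S,\,w\in S'}\bigl(x(v,w)-p\bigr)\Bigr|,
\]
and the \emph{phase measure} at $p_*\in M$ is $\nu$ conditioned on $\dcut(x,p_*)\le\eta$.

\subsection{Results}

In the next two theorems, the constant $c$ and the meaning of ``large'' depend only on the
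model, the phase and $\eta$.

\begin{theorem}\label{thm:gcwm}
Let $\mu$ be the phase measure of an $N$-spin GCWM at any $m_*\in M$. There is $c>0$ such
that for all large $N$ and all increasing $f,g$,
\[
  \Cov_\mu[f,g]\ge-e^{-cN}\|f\|_\infty\|g\|_\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:ergm}
Let $\mu$ be the phase measure of an $n$-vertex ERGM at any $p_*\in M$. There is $c>0$ such
that for all large $n$ and all increasing $f,g$,
\[
  \Cov_\mu[f,g]\ge-e^{-cn^2}\|f\|_\infty\|g\|_\infty .
\]
\end{theorem}

These contain Theorems 1.1 and 1.2 of \cite{MW}. (The system is implicitly large there too;
in a small system a phase can be empty.) Those theorems assume $L''<0$ at the maximizer, which
we do not, and the second has error $e^{-cn}$. In \cite{MW} that weaker rate is attributed to
the small metastable regions inside a phase which were found in \cite{BNN}.
Theorem~\ref{thm:ergm} shows that these regions do not limit the correlation inequality, and
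Remark~\ref{rem:sharp} shows that the order $n^2$ cannot be improved.

Theorem~\ref{thm:ergm} can be substituted directly into the derivation of central limit
theorems in \cite[Section 5]{MW}. That derivation has further inputs, which we do not revisit.

In \cite{MW} both inequalities are deduced from an abstract criterion involving contraction,
Theorem 2.1 there. We do not use it, but we treat it in Section~\ref{sec:contraction} for
completeness. As printed, it has a counterexample on eight spins. With the contraction
hypothesis put in the form that its proof uses, we prove it with a better bound.

\subsection{Proof ideas}

Let $u$ and $g$ be increasing, and average $u$ over one spin given all the others. This cannot
raise the covariance of $u$ with $g$, and it lowers the variance of $u$ by the mean square of
the change. It also keeps $u$ increasing, except for an error on the boundary of the phase.
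So if $u$ minimizes ``covariance with $g$ plus a small multiple of the variance'' among bounded
increasing functions, then averaging over any one spin must leave $u$ almost unchanged.

Under a product measure, the Efron--Stein inequality says that such a function is almost
constant. A mean-field phase need not be close to a product measure in total variation, but it
has the same exponentially unlikely events as one, and this is enough. Thus the minimizer is
almost constant and the minimum is almost zero, which is the desired inequality.

Several of these ingredients are classical. Monotone one-site updates underlie the dynamical
proofs of correlation inequalities by Holley \cite{Holley} and Harris \cite{Harris}. The
decrease of covariance under averaging is the basis of the semigroup proofs; see \cite{BM}
and, for product measures, \cite{KKM}. The observation that one-site monotonicity survives
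conditioning away from the boundary of the phase is taken from \cite{MW}. Our comparison with
a product measure is in the spirit of the Holley--Stroock perturbation argument \cite{HS},
and amounts to a weak Poincar\'e inequality in the sense of \cite{RW}. What we add is the
penalized minimization, and the remark that so crude a comparison can replace rapid mixing.

\subsection{Outline of the article}

Section~\ref{sec:general} carries out the argument above for a general measure.
Sections~\ref{sec:gcwm} and~\ref{sec:ergm} check its hypotheses for the two models, which
completes the proofs of Theorems~\ref{thm:gcwm} and~\ref{thm:ergm}.
Section~\ref{sec:contraction}, on the criterion of \cite{MW}, is not needed for either.

\section{A general theorem for phases comparable to a product measure}\label{sec:general}

In this section measures and functions depend on $N$, which tends to infinity, possibly along
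a subsequence. A nonnegative quantity is \emph{negligible} if, for some $c>0$, it is at most
$e^{-cN}$ for all large $N$. Square roots and polynomial multiples of negligible quantities
are negligible. We write $x^{+i}$ and $x^{-i}$ for $x$ with its $i$th coordinate set to $1$
and to $0$.

\begin{theorem}\label{thm:general}
Fix $p\in(0,1)$ and $\eta,C>0$. Let $\pi$ be the Bernoulli$(p)$ product measure on
$\{0,1\}^N$. Let $\nu$ be a strictly positive probability measure and $D$ a nonnegative
function on $\{0,1\}^N$, and assume the following.
\begin{enumerate}[label=(\roman*)]
\item\label{c:mono} For each $i$, the odds $\nu(x^{+i})/\nu(x^{-i})$ are increasing in $x$.
\item\label{c:dens} Uniformly in $x$, we have
  $\bigl|\log\frac{\nu(x)}{\pi(x)}\bigr|\le CN\,D(x)+o(N)$.
\item\label{c:conc} For each fixed $\eps\in(0,\eta)$, both $\pi(D>\eps)$ and
  $\nu(\eps<D\le\eta)$ are negligible.
\end{enumerate}
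Let $\mu$ be $\nu$ conditioned on $B=\{D\le\eta\}$. Then there is $c>0$ such that
$\Cov_\mu[f,g]\ge-e^{-cN}\|f\|_\infty\|g\|_\infty$ for all large $N$ and all increasing $f,g$.
\end{theorem}

Condition~\ref{c:mono} holds whenever $\log\nu$ is an affine function plus a nonnegative
combination of monomials $\prod_{j\in S}x(j)$, since the increment of such a monomial in any
coordinate is zero or another such monomial. In particular it holds for both models of
Section~\ref{sec:setup}.

\subsection{Reduction to two key bounds}

Let $\calF$ be the compact set of increasing functions $\{0,1\}^N\to[-1,1]$. Let $\partial B$
be the set of points of $B$ with a Hamming neighbor outside $B$. Let $Q_iu$ be the conditional
expectation of $u$ under $\mu$ given all coordinates except the $i$th, taken to be $0$ where
the conditioning event has measure zero. Thus $Q_iu$ is defined on the whole cube and does not
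depend on $x(i)$.

\begin{proposition}\label{prop:key}
Assume \ref{c:mono}, and let $\delta\in(0,1]$ be at least $\mu(\partial B)$. For any
$f,g\in\calF$ there is $u\in\calF$ such that
\[
  \Cov_\mu[f,g]\ge-\sqrt{\Var_\mu[u]}-\sqrt\delta
  \qquad\text{and}\qquad
  \E_\mu\bigl[(u-Q_iu)^2\bigr]\le12\sqrt\delta\quad\text{for all }i.
\]
\end{proposition}

\begin{lemma}\label{lem:transfer}
Assume \ref{c:dens} and \ref{c:conc}. For any sequence of functions
$\phi:\{0,1\}^N\to[0,4]$, the mean $\E_\mu[\phi]$ is negligible if and only if $\E_\pi[\phi]$
is negligible.
\end{lemma}

We also use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{BLM}: if
$\pi$ is a product measure and, for each $i$, the function $u_i$ does not depend on $x(i)$,
then
\begin{equation}\label{eq:ES}
  \Var_\pi[u]\le\sum_{i=1}^N\E_\pi\bigl[(u-u_i)^2\bigr].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
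Flipping a coordinate changes $\pi(x)$ by a factor of at most $1/\min(p,1-p)$, so
$\pi(\partial B)\le N\pi(B^c)/\min(p,1-p)$. This is negligible by \ref{c:conc}. By
Lemma~\ref{lem:transfer}, we may therefore take $\delta$ to be negligible in
Proposition~\ref{prop:key}.

For each $N$ choose the pair $f,g\in\calF$ with the smallest covariance, and let $u$ be given
by Proposition~\ref{prop:key}. The function $\phi=\frac1N\sum_i(u-Q_iu)^2$ has negligible mean
under $\mu$, and hence under $\pi$ by Lemma~\ref{lem:transfer}. By \eqref{eq:ES},
\[
  \E_\pi\bigl[(u-\E_\pi[u])^2\bigr]\le N\,\E_\pi[\phi]
\]
is negligible. By Lemma~\ref{lem:transfer} again, so is $\E_\mu[(u-\E_\pi[u])^2]$, which is at
least $\Var_\mu[u]$. Hence $\sqrt{\Var_\mu[u]}+\sqrt\delta$ is negligible. This proves the
theorem for functions in $\calF$, and the general case follows by scaling.
\end{proof}

\subsection{Proofs of the two bounds}

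Two increasing functions of a single spin are nonnegatively correlated under any law
(Chebyshev's inequality). So for increasing $u$ and $g$,
\begin{equation}\label{eq:onesite}
  \Cov_\mu[u,g]-\Cov_\mu[Q_iu,g]=\E_\mu\bigl[Q_i(ug)-Q_iu\cdot Q_ig\bigr]\ge0 .
\end{equation}
We also note the trivial bound
\begin{equation}\label{eq:trivial}
  |\Cov_\mu[v,w]|\le2\|w\|_\infty\,\E_\mu|v| .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $u$ be a minimizer over $\calF$ of
\[
  \Phi(v)=\Cov_\mu[v,g]+\sqrt\delta\,\Var_\mu[v].
\]
Since $f$ and $g$ have variance at most $1$, the first claim follows from
\[
  \Cov_\mu[f,g]+\sqrt\delta\ \ge\ \Phi(f)\ \ge\ \Phi(u)\ \ge\ \Cov_\mu[u,g]\ \ge\
  -\sqrt{\Var_\mu[u]} .
\]
For the second, we compare $u$ with its one-site average under the unconditioned measure,
\[
  P_iu(x)=(1-q_i(x))\,u(x^{-i})+q_i(x)\,u(x^{+i}),\qquad
  q_i(x)=\frac{\nu(x^{+i})}{\nu(x^{-i})+\nu(x^{+i})}.
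\]
Raising $x$ raises both $u(x^{-i})$ and $u(x^{+i})$, and by \ref{c:mono} it moves weight to the
larger of the two. So $P_iu\in\calF$. Also $P_iu=Q_iu$ on $B\setminus\partial B$, so
$\E_\mu|P_iu-Q_iu|\le2\delta$. Since
$\Var_\mu[u]-\Var_\mu[Q_iu]=\E_\mu[(u-Q_iu)^2]$, we obtain
\begin{align*}
  \sqrt\delta\;\E_\mu\bigl[(u-Q_iu)^2\bigr]
  &\le\Phi(u)-\Phi(Q_iu) &&\text{by \eqref{eq:onesite}}\\
  &\le\Phi(P_iu)-\Phi(Q_iu) &&\text{by minimality}\\
  &=\Cov_\mu\bigl[P_iu-Q_iu,\ g+\sqrt\delta\,(P_iu+Q_iu)\bigr]\\
  &\le12\delta &&\text{by \eqref{eq:trivial}.}
\end{align*}
Dividing by $\sqrt\delta$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
For every $\eps\in(0,\eta)$, conditions \ref{c:dens} and \ref{c:conc} give
$\nu(B)\ge\nu(D\le\eps)\ge e^{-C\eps N-o(N)}$. Hence $\nu(B)=e^{-o(N)}$. It follows that, for
each fixed $\eps\in(0,\eta)$, the probability $\mu(D>\eps)$ is negligible, and
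$|\log(\mu/\pi)|\le2C\eps N$ on $\{D\le\eps\}$ for large $N$. Therefore
\[
  \E_\mu[\phi]\le e^{2C\eps N}\E_\pi[\phi]+4\mu(D>\eps),\qquad
  \E_\pi[\phi]\le e^{2C\eps N}\E_\mu[\phi]+4\pi(D>\eps).
\]
If one of the two means is at most $e^{-cN}$, then any $\eps<\min(\eta,c/(2C))$ shows that the
other is negligible.
\end{proof}

\section{A first application: generalized Curie--Weiss models}\label{sec:gcwm}

Condition~\ref{c:mono} has been checked, and the other two come from Stirling's formula.

\begin{proof}[Proof of Theorem~\ref{thm:gcwm}]
We apply Theorem~\ref{thm:general} with $p=m_*$ and $D(x)=|m(x)-m_*|$. Uniformly over
$m\in\{0,\frac1N,\dots,1\}$,
\begin{equation}\label{eq:stirling}
  \binom N{mN}e^{Nh(m)}=e^{NL(m)+o(N)},\qquad\text{and so}\qquad Z=e^{NL(m_*)+o(N)} .
\end{equation}
Since $\frac1N\log\pi(x)=m(x)\log m_*+(1-m(x))\log(1-m_*)$, this gives
\[
  \frac1N\log\frac{\nu(x)}{\pi(x)}
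  =h(m(x))-h(m_*)-(m(x)-m_*)\log\frac{m_*}{1-m_*}+o(1)
\]
uniformly in $x$. As $h$ is Lipschitz on $[0,1]$, condition~\ref{c:dens} follows.

The compact set $\{m\in[0,1]:\eps\le|m-m_*|\le\eta\}$ contains no maximizer of $L$, so
$\nu(\eps<D\le\eta)$ is negligible by \eqref{eq:stirling}. Hoeffding's inequality gives
$\pi(D>\eps)\le2e^{-2\eps^2N}$. This proves \ref{c:conc}.
\end{proof}

\section{Application to exponential random graphs}\label{sec:ergm}

The verification is the same as in Section~\ref{sec:gcwm}, with Stirling's formula replaced by
the theorem which identifies the phases.

\subsection{Large deviations input}

\begin{theorem}[Chatterjee and Diaconis {\cite[Theorems 3.2 and 4.1]{CD}}]\label{thm:CD}
For the ERGM of Section~\ref{sec:setup}, we have $n^{-2}\log Z\to\max L$. Moreover, for each
$\eps>0$ there are $A,\gamma>0$ such that, for all $n$,
\[
  \nu\Bigl(\min_{p\in M}\dcut(x,p)>\eps\Bigr)\le Ae^{-\gamma n^2}.
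\]
\end{theorem}

We also need the counting lemma \cite[Lemma 10.23]{Lovasz}: for every simple graph $G$ and
every $p\in[0,1]$,
\begin{equation}\label{eq:counting}
  |t(G,x)-p^{e(G)}|\le e(G)\,\dcut(x,p).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ergm}}

We apply Theorem~\ref{thm:general} with $N=\binom n2$, $p=p_*$ and $D(x)=\dcut(x,p_*)$.
Condition~\ref{c:mono} has been checked. The graph $x$ has $\frac{n^2}2t(G_0,x)$ edges, and
$\log Z=n^2L(p_*)+o(n^2)$ by Theorem~\ref{thm:CD}. So, uniformly in $x$,
\[
  \frac1{n^2}\log\frac{\nu(x)}{\pi(x)}
  =\sum_{j=0}^K\beta_j\bigl(t(G_j,x)-p_*^{e(G_j)}\bigr)
  -\frac{t(G_0,x)-p_*}2\log\frac{p_*}{1-p_*}+o(1).
\]
Together with \eqref{eq:counting}, this proves \ref{c:dens}.

If $\eps<D(x)\le\eta$, then $\dcut(x,p)\ge|p-p_*|-\eta>0$ for every other $p\in M$. Thus
$\min_{p\in M}\dcut(x,p)$ exceeds a positive constant, and $\nu(\eps<D\le\eta)$ is negligible
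by Theorem~\ref{thm:CD}. Under $\pi$, each of the $4^n$ sums in the definition of $D$ is within
$n$ of a sum of $N$ independent centered variables bounded by $2$. So $\pi(D>\eps)$ is
negligible, by Hoeffding's inequality and a union bound. This proves \ref{c:conc}, and the
theorem follows because $N\ge n^2/4$. \qed

\begin{remark}\label{rem:sharp}
In both models the exponent has the optimal order when $\eta<p(1-p)$, where $p$ is $m_*$ or
$p_*$. With probability tending to one, independent samples $x,y$ from $\pi$ lie in $B$, while
$x\vee y$ has density $p+p(1-p)+o(1)$. For such a pair, no point of $B$ lies above both $x$ and
$y$. The indicators of $\{z:z\ge x\}$ and $\{z:z\ge y\}$ then have covariance at most
$-\mu(x)\mu(y)\le-e^{-C'N}$, for a constant $C'$.
\end{remark}

\section{The contraction criterion of Mukherjee and Winstein}\label{sec:contraction}

Now let $\mu$ be a probability measure on $\calA^N$, where $\calA$ is finite and totally
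ordered. Define $Q_i$ as before, so that $Q=\frac1N\sum_iQ_i$ is the transition operator of the
Glauber dynamics, and let $X_1^a$ be one step of this dynamics from $a$. Let $\Lambda$ be a
connected subset of the support of $\mu$. Write $\dham$ for Hamming distance, $d_\Lambda$ for
the path distance inside $\Lambda$, and $\diam\Lambda$ for the maximum of $d_\Lambda$. The
hypotheses of \cite[Theorem 2.1]{MW} are as follows, where $\alpha<1$.
\begin{enumerate}[label=(\alph*)]
\item\label{h:fkg} The measure $\mu$ satisfies \eqref{eq:lattice} whenever $x,y$ are within
  Hamming distance $1$ of $\Lambda$ and $x\vee y$, $x\wedge y$ are within Hamming distance $1$
  of $\{x,y\}$.
\item\label{h:con} For neighbors $a,b\in\Lambda$ we have $\E[\dham(X_1^a,X_1^b)]\le\alpha$
  under the monotone coupling, which updates the same site using the same quantile.
\end{enumerate}
The stated conclusion is that, for all increasing $f,g$ bounded by $1$ and all integers
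$T\ge1$,
\begin{equation}\label{eq:MW}
  \Cov_\mu[f,g]\ge-300\sqrt T\Bigl(T\mu(\Lambda^c)
  +\bigl(\alpha+10|\calA|/T\bigr)^T\diam\Lambda\Bigr).
\end{equation}
The proof in \cite{MW} invokes path coupling to pass from \ref{h:con} to contraction of
$d_\Lambda$ while both chains stay in $\Lambda$, that is, to the following property.
\begin{enumerate}
\item[(b$'$)] For all $a,b\in\Lambda$ there is a coupling with
  $\E\bigl[d_\Lambda(X_1^a,X_1^b);\,X_1^a,X_1^b\in\Lambda\bigr]\le\alpha\,d_\Lambda(a,b)$.
\end{enumerate}
If $d_\Lambda=\dham$ on $\Lambda$, as for a magnetization band with at least two levels, then
\ref{h:con} implies (b$'$) by the triangle inequality. We show that \ref{h:fkg} and (b$'$) give
more than \eqref{eq:MW}, and then that \ref{h:fkg} and \ref{h:con} do not give \eqref{eq:MW}.

\subsection{A corrected statement}

\begin{theorem}\label{thm:contraction}
Under \ref{h:fkg} and \textup{(b$'$)}, for all increasing $f,g:\calA^N\to[-1,1]$ and all
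integers $T\ge1$,
\[
  \Cov_\mu[f,g]\ge-16\,T\mu(\Lambda^c)-2\alpha^T\diam\Lambda .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Take $a\le b$ in $\Lambda$ and a site $i$, and write $a^\sigma$ for $a$ with its $i$th spin set
to $\sigma$. For $\sigma<\tau$, hypothesis~\ref{h:fkg} gives
$\mu(b^\tau)\mu(a^\sigma)\ge\mu(a^\tau)\mu(b^\sigma)$. Summing over $\sigma<s\le\tau$, for each
$s\in\calA$, shows that the updated spin is stochastically larger at $b$ than at $a$. Hence
$Qu$ is increasing on $\Lambda$ whenever $u$ is increasing. Define $u_0=f$ and
\[
  u_{t+1}(x)=\max\bigl(\{-1\}\cup\{Qu_t(a):a\in\Lambda,\ a\le x\}\bigr).
\]
Then $u_{t+1}$ is increasing, takes values in $[-1,1]$, and equals $Qu_t$ on $\Lambda$. So
$\E_\mu|u_{t+1}-Qu_t|\le2\delta$, where $\delta=\mu(\Lambda^c)$. By \eqref{eq:onesite} and
\eqref{eq:trivial}, we get $\Cov_\mu[u_T,g]\le\Cov_\mu[f,g]+4T\delta$. Since $Q$ contracts
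$L^1(\mu)$, we also get $\E_\mu|u_T-Q^Tf|\le2T\delta$. Therefore
\[
  \Cov_\mu[f,g]\ge\Cov_\mu[Q^Tf,g]-8T\delta .
\]
Start two chains $(X_t)$ and $(Y_t)$ from independent samples of $\mu$. Couple their steps by
(b$'$) when both are in $\Lambda$, and independently otherwise. By stationarity, both lie in
$\Lambda$ at times $0,\dots,T$ outside an event of probability $2(T+1)\delta\le4T\delta$.
Iterating (b$'$) thus gives $\mathbb P[X_T\ne Y_T]\le4T\delta+\alpha^T\diam\Lambda$. Finally,
\[
  \Cov_\mu[Q^Tf,g]=\E\bigl[g(X_0)\,(f(X_T)-f(Y_T))\bigr]\ge-2\,\mathbb P[X_T\ne Y_T].
  \qedhere
\]
\end{proof}

\subsection{A counterexample to the printed statement}

Let $0<\theta\le\frac13$, and give $y\in\{0,1\}^4$ the weight $w(y)$ in this table:
\[
\begin{array}{c|cccc}
 y(1)+y(2)+y(3) & 0&1&2&3\\ \hline
 y(4)=0 & 1&\theta&\theta&1\\
 y(4)=1 & 3\theta^2&\theta^2&2\theta^2&2\theta
\end{array}
\]
The odds of any one of the first three spins, when the other two sum to $0,1,2$, are
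$\theta,1,1/\theta$ if $y(4)=0$ and $\frac13,2,1/\theta$ if $y(4)=1$. The odds of the fourth
spin are $3\theta^2,\theta,2\theta,2\theta$. All odds are thus increasing. Writing
$w(x)/w(x\wedge y)$ and $w(x\vee y)/w(y)$ as products of odds, we see that $w$ satisfies
\eqref{eq:lattice}, and hence so does $w\otimes w$.

Consider the following path $\gamma_0,\dots,\gamma_5$. Next to each point are the limits, as
$\theta\to0$, of the four conditional probabilities that a spin equals $1$ given the others.
\[
\begin{array}{ll@{\qquad\qquad}ll}
 \gamma_0=0000 & (0,0,0,0) & \gamma_3=1101 & (\frac23,\frac23,1,0)\\[2pt]
 \gamma_1=0001 & (\frac14,\frac14,\frac14,0) & \gamma_4=1111 & (1,1,1,0)\\[2pt]
 \gamma_2=1001 & (\frac14,\frac23,\frac23,0) & \gamma_5=1110 & (1,1,1,0)
\end{array}
\]
Only consecutive points are neighbors, and their vectors differ by at most $\frac56$ in
$\ell^1$.

Let $\mu$ on $\{0,1\}^8$ be proportional to $w\otimes w$, except that it vanishes at
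$(\gamma_0,\gamma_0)$ and $(\gamma_5,\gamma_5)$. Let
$\Lambda=\{(\gamma_k,\gamma_l):k+l\in\{5,6\}\}$, which is a path of length $10$. Since
$\dham(\gamma_k,\gamma_0)\ge\min(k,3)$ and $\dham(\gamma_k,\gamma_5)\ge\min(5-k,3)$, the two
deleted points are at distance at least $3$ from $\Lambda$. So \ref{h:fkg} holds, and updates
from $\Lambda$ are those of $w\otimes w$. For neighbors $a,b\in\Lambda$, as $\theta\to0$,
\[
  \E[\dham(X_1^a,X_1^b)]\le\tfrac18\bigl(7+\tfrac56\bigr)+o(1),
\]
so \ref{h:con} holds with $\alpha=0.99$ for small $\theta$.

As $\theta\to0$, the measure $\mu$ tends to the uniform law on the two points
$(\gamma_0,\gamma_5)$ and $(\gamma_5,\gamma_0)$ of $\Lambda$. Thus $\mu(\Lambda^c)\to0$ and
$\Cov_\mu[x(1),x(5)]\to-\frac14$. In this limit \eqref{eq:MW} would give
$\frac14\le3000\sqrt T\,(0.99+20/T)^T$, which is false for large $T$.

The example concerns only the abstract criterion. The two inequalities which \cite{MW} deduces
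from it are true, by Theorems~\ref{thm:gcwm} and~\ref{thm:ergm}.

\end{document}
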